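\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}^2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The second moment of symmetric-square $L$-functions]
{A short proof of the Khan--Young moment bound for symmetric-square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Young proved a Lindel\"of-on-average bound for the second moment of
$L(\sym u_j,1/2+iU)$ over $T<t_j<T+\Delta$, for
$T^{3/2+\delta}\Delta^{-3/2}\le U\le(2-\delta)T$. We give a short proof, by applying Bessel's
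inequality to the product of a Jacobi theta function and an Eisenstein series. No trace formula
or stationary phase expansion is needed. The argument allows $\Delta=T^{1/3}$ throughout
$1\le U\le 2T$, and it also gives subconvexity close to $U=2t_j$, where the conductor drops.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $u_j$ run over the Hecke--Maass cusp forms for $SL_2(\Z)$, and write $\frac14+t_j^2$, with
$t_j>0$, for their Laplace eigenvalues. We are interested in the estimate
\begin{equation}\label{eq:moment}
\sum_{T<t_j<T+\Delta}|L(\sym u_j,\tfrac12+iU)|^2\ll\Delta T^{1+\eps},
\end{equation}
in which $\Delta\le T$ is always understood. The main theorem of Khan and Young
\cite[Theorem 1.1]{KY} states that \eqref{eq:moment} holds when $0<\delta<2$ is fixed,
$U,T,\Delta>1$, and
\begin{equation}\label{eq:KY}
T^{3/2+\delta}\Delta^{-3/2}\le U\le(2-\delta)T.
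\end{equation}
This gives subconvexity for $t_j^{6/7+\delta}\le U\le(2-\delta)t_j$. Their proof builds on work of
Iwaniec and Michel \cite{IM} and Lam \cite{La}. It uses the Kuznetsov formula, Poisson summation
in two variables, repeated stationary phase, and the continuation of a Dirichlet series in four
variables, and it ends with the quadratic large sieve.

Balkanova and Frolenkov \cite{BF} found a second approach, through an explicit formula for the
twisted first moment, uniform asymptotics of hypergeometric functions, and Voronoi summation. It
gives \eqref{eq:moment} for $\Delta\gg T^\eps\max(U^{2/3}T^{-1/3},T/U)$, but requires
$U\ll T^{6/7-\eps}$ and so covers only a part of \eqref{eq:KY}.

\subsection{Main results}
Our argument leads naturally to the following statement.

\begin{theorem}\label{thm:main}
Let $T,U\ge1$ and $H\ge(T+U)(1+|2T-U|)^{1/3}$. Then
\[
\sum_{|t_j^2-T^2|\le H}|L(\sym u_j,\tfrac12+iU)|^2\ll H^{1+\eps}.
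\]
\end{theorem}

\begin{corollary}\label{cor:KY}
The bound \eqref{eq:moment} holds for $1\le U\le2T$ and $T^{1/3}\ll\Delta\le T$. In particular,
it holds in the whole range \eqref{eq:KY}.
\end{corollary}
\begin{proof}
The value $H=7T^{4/3}$ is admissible in Theorem \ref{thm:main} for every center $T'\in[T,2T]$,
and $O(\Delta T^{-1/3})$ of the resulting windows cover $T<t_j<T+\Delta$. For the last claim,
\eqref{eq:KY} forces $\Delta^{3/2}\ge\frac12T^{1/2}$.
\end{proof}

Taking $T=t_j$ and keeping a single term gives a pointwise bound.

\begin{corollary}
For $U\ge1$ we have
\[
L(\sym u_j,\tfrac12+iU)\ll(t_j+U)^{1/2+\eps}(1+|2t_j-U|)^{1/6}.
\]
This is subconvex if $U\ge t_j^{2/3+\delta}$ and $|U-2t_j|\ge t_j^{\delta}$ for a fixed $\delta>0$.
\end{corollary}

These bounds appear to be new for $T^{6/7}\le U\le T^{1-\delta}$ and for $U$ near $2T$. For $U$
between $T^{2/3+\eps}$ and $T^{6/7-\eps}$, those of \cite{BF} are stronger. Khan and Young also
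prove a separate theorem near the central point, with $\Delta=T^{1/5+\eps}$
(\cite[Theorem 1.3]{KY}; see \cite{F} for another proof at $U=0$). We do not recover that result.

\subsection{Overview}
Put $s=\frac12+iU$. Following Shimura \cite{Sh}, we construct a function $P$ on
$PSL_2(\Z)\backslash PSL_2(\R)$, of the shape (theta function)$\times$(Eisenstein series), with
\[
\langle P,\varphi_j\rangle=2L(\sym u_j,s)Z_j.
\]
Here $\varphi_j$ is a vector in the representation generated by $u_j$, and $Z_j$ is an
archimedean integral. Bessel's inequality then leaves two tasks.

The first is to bound the norm of $P$, after a harmless truncation. We build the theta function
from a Gaussian with an arbitrary complex center $\xi$. It is $O(y^{1/4})$ on the fundamental
domain, \emph{however large $\xi$ may be}. So we can replace it by this bound, and apply Parseval's
identity and the quadratic large sieve to the Eisenstein series. This is done in Section
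\ref{sec:start}.

The second is to make $Z_j$ large for every $j$ in the window. The Gaussian and the Whittaker
function of $\varphi_j$ solve Schr\"odinger equations that differ essentially by an inverse-square
potential. We choose $\xi$ so that this potential, combined with the effect of the twist by $U$, is
nearly constant where the Gaussian is concentrated. If the two solutions agree at time zero, they
then stay correlated for long enough. This is done in Section \ref{sec:Z}.

The closest precedent is Nelson's work \cite{N} in the level aspect. From it we take the plan of
combining a half-integral weight period with Bessel's inequality, a pointwise bound for theta, and
Parseval's identity in the cusp. Isolating a spectral window by positivity and a choice of test
vectors is the method of Bernstein and Reznikov \cite{BR}, and our vectors are suggested by the
microlocal viewpoint of Nelson and Venkatesh \cite{NV}. The large sieve is applied to the same
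moment of Dirichlet $L$-functions as in \cite{KY}. What we add is the use of the free parameter
$\xi$, and the estimates needed to exploit it. No result of \cite{KY}, \cite{BF} or \cite{N} is used.

\subsection{Notational Conventions}
The small number $\eps>0$ may change from line to line, and implied constants may depend on it.
We write $e(x)=e^{2\pi ix}$ and $\widehat f(\omega)=\int_\R f(\tau)e^{-i\omega\tau}d\tau$. All norms
are $L^2$-norms, taken with Lebesgue measure for functions of one variable.

\section{Automorphic forms}

\subsection{Symmetric-square $L$-functions}
Let $\lambda_j(n)$ be the (real) Hecke eigenvalues of $u_j$. For $\Re s$ large,
\[
L(\sym u_j,s)=\zeta(2s)\sum_{n\ge1}\lambda_j(n^2)n^{-s},
\]
and this function is entire. We will not need its functional equation.

\subsection{The Kirillov model}\label{sec:kirillov}
Let $G=PSL_2(\R)$ and $\Gamma=PSL_2(\Z)$. For $z=x+iy$ and $\theta\in\R/\pi\Z$, write
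\[
(z,\theta)=\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\in G.
\]
A matrix $\gamma$ with bottom row $(c,d)$ sends $(z,\theta)$ to $(\gamma z,\theta-\arg(cz+d))$. Inner
products are taken over $\cF=\{(z,\theta):|x|\le\frac12,\ |z|\ge1\}$ with the measure
$y^{-2}dx\,dy\,d\theta$. The $u_j$ generate mutually orthogonal representations
$\pi_j\subset L^2(\Gamma\backslash G)$. A smooth vector $\varphi\in\pi_j$ decays rapidly in $\cF$ and
satisfies
\begin{equation}\label{eq:casimir}
\big(y^2(\partial_x^2+\partial_y^2)-y\partial_x\partial_\theta+\tfrac14+t_j^2\big)\varphi=0.
\end{equation}

\begin{lemma}[Kirillov model; see {\cite[\S2]{BH}}]\label{lem:kirillov}
Let $W\in C_c^\infty(\R^\times)$. For each $j$ there is a smooth vector $\varphi_j\in\pi_j$ with
\[
\varphi_j(z,\theta)=\sum_{n\ne0}\frac{\lambda_j(|n|)}{\sqrt{|n|}}W_j(ny,\theta)e(nx),
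\qquad W_j(y,0)=W(y).
\]
There is a constant $C_j\ll t_j^\eps$, depending only on $\pi_j$, such that for all $\theta$
\[
\|\varphi_j\|^2=C_j\int_{\R^\times}|W_j(y,\theta)|^2\frac{dy}{|y|}.
\]
Moreover $W_j(y,\theta)\ll t_j^6S(W)|y|^{3/8}$, where
$S(W)^2=\sum_{i=0}^4\int(|y|+|y|^{-1})^4|W^{(i)}(y)|^2\frac{dy}{|y|}$.
\end{lemma}

The statements in \cite{BH} are for $\theta=0$. One applies them to the rotations of $\varphi_j$,
which have the same norm and comparable Sobolev norms. The last bound will serve only to secure
convergence and to discard exponentially small tails.

Given $V\in C_c^\infty(0,\infty)$, we take $W(r^2)=r^{1/2}V(r)$ for $r>0$ and $W=0$ on the negative
axis. Put $V_j(r,\theta)=r^{-1/2}W_j(r^2,\theta)$ for $r>0$. Then
\begin{equation}\label{eq:Vnorm}
V_j(\cdot,0)=V,\qquad\|V_j(\cdot,\theta)\|\le\|V\|,\qquad\|\varphi_j\|^2=2C_j\|V\|^2,
\qquad V_j(r,\theta)\ll t_j^6S(W)r^{1/4}.
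\end{equation}
By \eqref{eq:casimir}, we have
$2\pi iy\,\partial_\theta W_j=(y^2\partial_y^2-4\pi^2y^2+\frac14+t_j^2)W_j$. In the new variable this is
\begin{equation}\label{eq:Vpde}
8\pi i\,\partial_\theta V_j=\cD_jV_j,\qquad
\cD_j=\partial_r^2-16\pi^2r^2+\frac{\frac14+4t_j^2}{r^2}.
\end{equation}

\section{The quadratic large sieve}

For $q\equiv0,1\pmod4$, let $\rho_c(q)=\#\{m\bmod 2c:m^2\equiv q\bmod4c\}$ and
\[
\cL_q(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{c\ge1}\frac{\rho_c(q)}{c^s}.
\]
Zagier \cite[Proposition 3]{Z} shows that $\cL_0(s)=\zeta(2s-1)$ and
\begin{equation}\label{eq:zagier}
\cL_{D\ell^2}(s)=L(s,\chi_D)\sum_{d\mid\ell}\mu(d)\chi_D(d)d^{-s}\sigma_{1-2s}(\ell/d).
\end{equation}
Here and in the rest of this section, $D$ is a fundamental discriminant or $1$.

\begin{theorem}[Heath-Brown {\cite[Corollary 2]{HB}}]\label{thm:HB}
For $M,N\ge1$ and complex numbers $a_n$,
\[
\sum_{1<|D|\le M}\Big|\sum_{n\le N}a_n\chi_D(n)\Big|^2
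\ll(MN)^\eps(M+N)\sum_{\substack{n_1,n_2\le N\\n_1n_2=\square}}|a_{n_1}a_{n_2}|.
\]
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{lem:sieve}
For $Q,U\ge1$ and $s=\frac12+iU$,
\[
\sum_{0<|q|\le Q}|q|^{-1/2}|\cL_q(s)|^2\ll(QU)^\eps(Q^{1/2}+U^{1/2}).
\]
\end{lemma}
\begin{proof}
Let $1<|D|\le M$ and $N=(MU)^{1/2+\eps}$. Truncate the approximate functional equation
\cite[Theorem 5.3]{IK} at $N$, and write its weight as a Mellin integral. This gives
\[
|L(s,\chi_D)|^2\ll1+(MU)^\eps\int_\R\Big|\sum_{n\le N}\frac{\chi_D(n)}{n^{s+\eps+iv}}\Big|^2e^{-|v|}dv.
\]
Theorem \ref{thm:HB}, with the convexity bound for $\zeta(s)$ when $D=1$, now shows that
\[
\sum_{|D|\le M}|L(s,\chi_D)|^2\ll(MU)^\eps(M+\sqrt{MU}).
\]
By \eqref{eq:zagier} we have $\cL_{D\ell^2}(s)\ll\ell^\eps|L(s,\chi_D)|$. Sum over dyadic ranges of
$D$, and then over $\ell\le Q^{1/2}$ with the weight $\ell^{-1+\eps}$.
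\end{proof}

\section{Oscillatory integrals}\label{sec:osc}

Let $\alpha(\tau)=\arg(\tau+i)\in(0,\pi)$. For a smooth function $\beta$ on $[0,\pi]$, consider
\[
f(\tau)=(1+\tau^2)^{-s/2-1/4}\beta(\alpha(\tau)).
\]
For $\omega\ne0$, integration by parts continues $\widehat f(\omega)$ holomorphically to $\Re s>0$,
with rapid decay in $\omega$. On $\Re s=\frac12$ the continuation agrees with the improper integral,
and with the Fourier transform in $L^2$. For $\omega=0$, the substitution $\tau=\cot\alpha$ gives
\[
\widehat f(0)=\int_0^\pi(\sin\alpha)^{s-3/2}\beta(\alpha)\,d\alpha.
\]
This continues to $\Re s>0$, $s\ne\frac12$, as a continuous functional of $\beta\in C^1[0,\pi]$.
We write $f=f_\kappa$ when $\beta(\alpha)=e^{i\kappa\alpha}$.

\begin{lemma}\label{lem:osc}
Let $s=\frac12+iU$ with $U\ge1$, and let $\kappa\in\R$. Then $\widehat f_\kappa(0)\ll U^{-1/2}$, and
\[
\int_{|\omega|\ge1}|\widehat f_\kappa(\omega)|^2\Big(1+\frac{U^{1/2}}{|\omega|^{1/2}}\Big)
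|\omega|^\eps d\omega\ll(U+|\kappa|)^{2\eps}.
\]
\end{lemma}
\begin{proof}
The beta integral \cite[3.892.1]{GR} and the reflection formula give
\[
|\widehat f_\kappa(0)|
=\frac{2\pi|\Gamma(iU)|}{|\Gamma(\frac{1+iU+\kappa}2)\Gamma(\frac{1+iU-\kappa}2)|}
=2\big|\Gamma(iU)\cos\tfrac\pi2(\kappa+iU)\big|\ll U^{-1/2}.
\]

Put $M=1+U+|\kappa|$. Since $\|f_\kappa\|\ll1$ and $\|f_\kappa'\|\ll M$, Plancherel's theorem and
H\"older's inequality give $\int|\widehat f_\kappa|^2|\omega|^\eps d\omega\ll M^\eps$. This handles
$|\omega|\ge U/4$.

Now let $1\le|\omega|\le U/4$. We have
$\widehat f_\kappa(\omega)=\int e^{i\Phi(\tau)}(1+\tau^2)^{-1/2}d\tau$, where $\Phi$ is real and
\[
\Phi'(\tau)=-\frac{p(\tau)}{1+\tau^2},\qquad p(\tau)=\omega(1+\tau^2)+U\tau+\kappa.
\]
The discriminant of $p$ is $U^2-4\omega(\omega+\kappa)=-4(\omega-\omega_1)(\omega-\omega_2)$, with
real $\omega_1,\omega_2$ whose product is $-U^2/4$. Call its absolute value $\lambda^4$. We may
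suppose $|\omega_1|\ge U/2$, and then
\begin{equation}\label{eq:disc}
\lambda^4\ge U|\omega-\omega_2|.
\end{equation}
Assume $\omega\ne\omega_2$, and let $\Omega=\{\tau:|p(\tau)|\le\lambda\sqrt{1+\tau^2}\}$. The
complement of $\Omega$ is a union of $O(1)$ intervals on which $\sqrt{1+\tau^2}/p(\tau)$ is monotonic
and bounded by $1/\lambda$. By one integration by parts, it contributes $O(1/\lambda)$.

On $\Omega$ we have $\tau\ll M$, since $|\omega|\ge1$ and $\lambda\ll M$. The complex roots
$\tau_1,\tau_2$ of $p$ are $\lambda^2/|\omega|$ apart, so
$|p(\tau)|\ge\frac12\lambda^2\min_i|\tau-\tau_i|$. The part of $\Omega$ where
$\sqrt{1+\tau^2}\asymp R$ therefore has measure $O(R/\lambda)$, and also contributes $O(1/\lambda)$.
Altogether $\widehat f_\kappa(\omega)\ll\lambda^{-1}\log M$. By \eqref{eq:disc}, the integral that
remains is
\[
\ll U^\eps(\log M)^2\int_{1\le|\omega|\le U}\frac{d\omega}{|\omega|^{1/2}|\omega-\omega_2|^{1/2}}
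\ll U^\eps(\log M)^3.\qedhere
\]
\end{proof}

\section{Theta functions and character sums}

Fix $\xi\in\C$ and write $\xi_\theta=\xi e^{i\theta}=X_\theta+iY_\theta$. For $r\in\R$ define
\[
\phi(r,\theta)=\exp\big(-2\pi r^2+4\pi r\xi_\theta-\pi\xi_\theta^2-\pi|\xi|^2\big).
\]
This is a coherent state of the harmonic oscillator. Direct calculation gives
\begin{equation}\label{eq:phi}
|\phi|=e^{-2\pi(r-X_\theta)^2},\qquad\partial_r\phi=4\pi(\xi_\theta-r)\phi,\qquad
8\pi i\,\partial_\theta\phi=(\partial_r^2-16\pi^2r^2+4\pi)\phi.
\end{equation}
For $h\in\{0,1\}$, let
\[
\Theta_h(z,\theta)=y^{1/4}\sum_{m\equiv h\,(2)}\phi(m\sqrt y/2,\theta)\,e(m^2x/4).
\]
These are functions on $G$, since $\phi(r,\theta+\pi)=\phi(-r,\theta)$. By \eqref{eq:phi},
\begin{equation}\label{eq:sup}
\Theta_h(z,\theta)\ll y^{1/4}+y^{-1/4},\qquad\text{uniformly in $\xi$}.
\end{equation}
We need Jacobi's transformation law (compare \cite[\S5]{EZ}). It involves the Gauss sums
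\[
G_h(c,d)=\sum_{n\bmod c}e\Big(\frac{d(2n-h)^2}{4c}\Big),
\]
which we never have to evaluate.

\begin{lemma}\label{lem:theta}
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ with $c>0$, and
put $J=cz+d$, with $0<\arg J<\pi$. Then
\[
\Theta_0(\gamma(z,\theta))=\frac{e^{\frac i2\arg J}}{(1+i)\sqrt c}
\sum_{h=0,1}G_h(c,d)\Theta_h(z,\theta).
\]
\end{lemma}
\begin{proof}
With $w=-i\sqrt y\,\xi_\theta$, we have
\[
\Theta_h=y^{1/4}\exp(\pi w^2/y-\pi|\xi|^2)\sum_{m\equiv h\,(2)}e(m^2z/4+mw).
\]
The action of $\gamma$ takes $z$ to $\frac ac-\frac1{cJ}$ and $w$ to $w/J$. It multiplies the factor
in front of the sum by $|J|^{-1/2}e(-cw^2/J)$. For $h=0$, Poisson summation modulo $c$ turns the
new sum into
\[
\sum_{n\in\Z}e\Big(\frac{an^2}c-\frac{n^2}{cJ}+\frac{2nw}J\Big)
=\Big(\frac J{2ic}\Big)^{1/2}e\Big(\frac{cw^2}J\Big)\sum_{m\in\Z}e\Big(\frac{m^2z}4+mw\Big)
\sum_{n\bmod c}e\Big(\frac{an^2-mn+dm^2/4}c\Big).
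\]
After the substitution $n\to dn$, the last sum is $G_h(c,d)$ with $h\equiv m\pmod2$.
\end{proof}

\begin{lemma}\label{lem:gauss}
For $q\equiv h\pmod4$ and $\Re s>2$,
\[
\zeta(2s)\sum_{c\ge1}c^{-s-1}\sum_{\substack{d\bmod c\\(d,c)=1}}
G_h(c,d)e\Big(\frac{-qd}{4c}\Big)=\cL_q(s).
\]
\end{lemma}
\begin{proof}
Open $G_h$. The sum over $d$ becomes the Ramanujan sum modulo $c$ at the integer
$((2n-h)^2-q)/4$. A given $c_1\mid c$ divides this integer for exactly $(c/c_1)\rho_{c_1}(q)$ classes
$n\bmod c$. Hence the sum over $d$ and $n$ equals $c\sum_{c_1\mid c}\mu(c/c_1)\rho_{c_1}(q)$.
\end{proof}

\section{Start of proof}\label{sec:start}

Let $\xi\in\C$, let $b\ne0$ be smooth on $\R/\pi\Z$, and let $0\ne V\in C_c^\infty(0,\infty)$. Take
$\varphi_j$ and $V_j$ as in Section \ref{sec:kirillov}. Put
$\phi^+(r,\theta)=\phi(r,\theta)+\phi(-r,\theta)$ and
\begin{equation}\label{eq:Z}
Z_j(s)=\int_{-\pi/2}^{\pi/2}b(\theta)\int_0^\infty
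r^{s-3/2}\phi^+(r,\theta)\overline{V_j(r,\theta)}\,dr\,d\theta.
\end{equation}
By \eqref{eq:Vnorm}, this is holomorphic for $\Re s>\frac14$.

\begin{lemma}\label{lem:global}
Let $H\ge2$ and $s=\frac12+iU$ with $U\ge1$. If $U$, $|\xi|$ and $\|b'\|/\|b\|$ are at most
$H^{O(1)}$, then
\[
\sum_{t_j\le2H}|L(\sym u_j,s)|^2|Z_j(s)|^2\ll H^\eps\|b\|^2\|V\|^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: unfolding.} At first let $\Re s$ be large. With $\Gamma_\infty$ the group of
translations in $\Gamma$, define
\[
P(g)=\zeta(2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma g),\qquad
\Psi(z,\theta)=y^{s/2+1/4}b(\theta)\Theta_0(z,\theta).
\]
The series converges absolutely by \eqref{eq:sup}. Unfolding and integrating over $x$, we get
\[
\langle P,\varphi_j\rangle=\zeta(2s)\sum_{n\ge1}\frac{\lambda_j(n^2)}n\int_{-\pi/2}^{\pi/2}b(\theta)
\int_0^\infty y^{\frac{s-1}2}\phi^+(n\sqrt y,\theta)\overline{W_j(n^2y,\theta)}\frac{dy}y\,d\theta.
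\]
The substitution $r=n\sqrt y$ gives
\begin{equation}\label{eq:period}
\langle P,\varphi_j\rangle=2L(\sym u_j,s)Z_j(s).
\end{equation}

\emph{Step 2: the Fourier expansion.} This follows the computation for Jacobi--Eisenstein series in
\cite[\S2]{EZ}. Write $b(\theta)=\sum_{k\in2\Z}b_ke^{ik\theta}$ and
\[
F_\theta(\tau)=(1+\tau^2)^{-s/2-1/4}e^{i\alpha(\tau)/2}b(\theta-\alpha(\tau))
=\sum_kb_ke^{ik\theta}f_{1/2-k}(\tau).
\]
By Lemma \ref{lem:theta}, we have $P=\Theta_0E_0+\Theta_1E_1$, where
\[
\frac{E_h}{\zeta(2s)}=\mathbf 1_{h=0}\,y^{s/2+1/4}b(\theta)+\frac{y^{-s/2-1/4}}{1+i}
\sum_{c\ge1}\sum_{\substack{d\in\Z\\(d,c)=1}}\frac{G_h(c,d)}{c^{s+1}}
F_\theta\Big(\frac{x+d/c}y\Big).
\]
Now $G_h(c,d+c\ell)=e(h\ell/4)G_h(c,d)$, and Poisson summation gives
\[
\sum_{\ell\in\Z}e\Big(\frac{h\ell}4\Big)F_\theta\Big(\frac{u+\ell}y\Big)
=y\sum_{q\equiv h\,(4)}\widehat F_\theta\Big(\frac{-\pi qy}2\Big)e\Big(\frac{-qu}4\Big).
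\]
Taking $u=x+d/c$ and applying Lemma \ref{lem:gauss}, we obtain
\begin{equation}\label{eq:E}
E_h=\mathbf 1_{h=0}\,\zeta(2s)y^{s/2+1/4}b(\theta)+\frac{y^{3/4-s/2}}{1+i}
\sum_{q\equiv h\,(4)}\cL_q(s)\widehat F_\theta\Big(\frac{-\pi qy}2\Big)e\Big(\frac{-qx}4\Big).
\end{equation}
By \eqref{eq:zagier} and the opening remarks of Section \ref{sec:osc}, this continues $P$
holomorphically to the region $\Re s>\frac14$, $\Im s>0$. Its growth on $\cF$ is polynomial,
locally uniformly in $s$. So \eqref{eq:period} remains valid there, and from now on $s=\frac12+iU$.

\emph{Step 3: truncation.} Let $E_h^*$ be the sum of the terms with $q\ne0$ in \eqref{eq:E}, and let
$E^\circ=E_0-E_0^*$ be the constant term. On $\cF$ put
\[
\Theta^*=\Theta_0-\mathbf 1_{y>1}\,y^{1/4}\phi(0,\theta),\qquad
P^*=\Theta_0E_0^*+\Theta_1E_1^*+\Theta^*E^\circ.
\]
The difference $P-P^*$ is independent of $x$ and supported on $y>1$. It is therefore orthogonal to
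the cusp forms $\varphi_j$. By \eqref{eq:period}, \eqref{eq:Vnorm} and Bessel's inequality, the lemma
will follow from
\begin{equation}\label{eq:Pnorm}
\|P^*\|^2\ll H^\eps\|b\|^2.
\end{equation}

\emph{Step 4: the nonconstant terms.} Apply \eqref{eq:sup}, enlarge $\cF$ to the strip
$y\ge\sqrt3/2$, and use Parseval's identity in $x$ and $\theta$. This gives
\begin{align*}
\|\Theta_hE_h^*\|^2&\ll\sum_k|b_k|^2\sum_{q\ne0}|\cL_q(s)|^2\int_{\sqrt3/2}^\infty
|\widehat f_{1/2-k}(-\pi qy/2)|^2\frac{dy}{y^{1/2}}\\
&\ll\sum_k|b_k|^2\int_{|\omega|\ge1}\frac{|\widehat f_{1/2-k}(\omega)|^2}{|\omega|^{1/2}}
\sum_{0<|q|\le|\omega|}\frac{|\cL_q(s)|^2}{|q|^{1/2}}\,d\omega.
\end{align*}
By Lemmas \ref{lem:sieve} and \ref{lem:osc}, this is $\ll\sum_k|b_k|^2(U+|k|)^\eps$. By H\"older's
inequality and the hypothesis on $b'$, that is $\ll H^\eps\|b\|^2$.

\emph{Step 5: the constant term.} We have $|E^\circ|\le y^{1/2}K(\theta)$, where
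\[
K(\theta)=|\zeta(1+2iU)b(\theta)|+|\zeta(2iU)\widehat F_\theta(0)|.
\]
Since $\zeta(1+2iU)\ll U^\eps$ and $\zeta(2iU)\ll U^{1/2+\eps}$, Lemma \ref{lem:osc} gives
$\|K\|\ll U^\eps\|b\|$. By \eqref{eq:sup}, the part of $\cF$ with $y\le1$ contributes $O(\|K\|^2)$ to
$\|\Theta^*E^\circ\|^2$. For the part with $y>1$, Parseval's identity and \eqref{eq:phi} show that,
for each $\theta$,
\[
\int_1^\infty\!\!\int_{-1/2}^{1/2}|\Theta^*|^2\,dx\,\frac{dy}y
=\sum_{n\ge1}\frac2n\int_n^\infty|\phi^+(r,\theta)|^2dr\ll\log(2+|\xi|).
\]
Thus $\|\Theta^*E^\circ\|^2\ll H^\eps\|b\|^2$, and \eqref{eq:Pnorm} is proved.
\end{proof}

\section{The behavior of $Z_j$}\label{sec:Z}

\begin{lemma}\label{lem:local}
Fix $0<\sigma<\frac12$. Let $T,U,H$ be as in Theorem \ref{thm:main}, with $U\le H^{1-\sigma}$ and $H$
large in terms of $\sigma$. There are $\xi,b,V$ satisfying the hypotheses of Lemma \ref{lem:global},
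with $\|V\|\asymp1$, such that
\[
|Z_j(\tfrac12+iU)|^2\gg\|b\|^2/H\qquad\text{whenever }|t_j^2-T^2|\le H.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\xi$.} Put $B=4T^2-U^2$. The lower bound for $H$ implies
$|B|(|B|+U^2)\ll H^3$. Take
\[
\xi=X+iY,\qquad X=\min(H/U,H^{1/2}),\qquad Y=\frac B{4\pi H}.
\]
Then $X\ge H^\sigma$, and
\begin{equation}\label{eq:sizes}
UX\le H,\qquad X^2\le H,\qquad|\xi|^2\ll H.
\end{equation}
Let $\theta_0=\eta X^2/H$, with a small absolute constant $\eta>0$ to be fixed in Step 3. Until then
no implied constant depends on $\eta$. We claim that for $|\theta|\le\theta_0$,
\begin{equation}\label{eq:path}
|\xi_\theta-\xi|\le X/4,\qquad UY_\theta\ll HX,\qquad B-4\pi UX_\theta Y_\theta\ll HX.
\end{equation}
Consider $\theta=0$, where the last quantity is $B(1-UX/H)$. If $X=H/U$, it vanishes, and
$UY\ll U|B|/H\ll H^2/U=HX$. If $X=H^{1/2}$, it is at most $|B|\ll H^{3/2}=HX$ in size, and $UY\ll H$.
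For general $\theta$, \eqref{eq:sizes} gives
\[
\xi_\theta-\xi\ll\eta X,\qquad
X_\theta Y_\theta-XY=\tfrac12\Im(\xi_\theta^2-\xi^2)\ll\eta X^2.
\]
As $UX\le UX^2\le HX$, the claim follows.

\emph{Step 2: an approximate solution of \eqref{eq:Vpde}.} Fix a smooth function $\chi$ supported on
$[\frac13,3]$ and equal to $1$ on $[\frac12,2]$. With $\nu=-1+iU$, set
\[
\psi(r,\theta)=X\chi(r/X)r^\nu\phi(r,\theta),\qquad V(r)=\psi(r,0).
\]
Then $\|V\|\asymp1$. Let $|t_j^2-T^2|\le H$ and $|\theta|\le\theta_0$. From \eqref{eq:phi} we get the
exact identity
\[
(8\pi i\,\partial_\theta-\cD_j)(r^\nu\phi)=m\,r^\nu\phi,\qquad
m=4\pi-\frac{8\pi\nu(\xi_\theta-r)}r-\frac{(\nu-\frac12)^2+4t_j^2}{r^2}.
\]
Here $\nu(\xi_\theta-r)=-UY_\theta+O(|\xi|+U|r-X_\theta|)$ and $(\nu-\frac12)^2+4t_j^2=B+O(H)$. So
for $r\asymp X$, \eqref{eq:sizes} gives
\[
m=v(r,\theta)+O\Big(\frac H{X^2}(1+|r-X_\theta|)\Big),\qquad
v(r,\theta)=\frac{8\pi UY_\theta}r-\frac B{r^2}.
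\]
The function $v$ is real and does not depend on $j$. The purpose of \eqref{eq:path} is that
\[
\partial_rv=\frac{2(B-4\pi UY_\theta r)}{r^3}\ll\frac H{X^2}(1+|r-X_\theta|)\qquad(r\asymp X).
\]
Hence $m=v(X_\theta,\theta)+O(HX^{-2}(1+|r-X_\theta|)^2)$, and the Gaussian $|\phi|$ absorbs the powers
of $|r-X_\theta|$. Terms in which $\chi$ is differentiated are supported where $|r-X_\theta|\ge X/4$.
They are $O(H^{O(1)}e^{-X^2/4})$, which is negligible because $X\ge H^\sigma$. We conclude that
\begin{equation}\label{eq:approx}
\big\|(8\pi i\,\partial_\theta-\cD_j-v(X_\theta,\theta))\psi(\cdot,\theta)\big\|\ll H/X^2.
\end{equation}

\emph{Step 3: the choice of $b$.} Define
\[
I_j(\theta)=\int_0^\infty\psi(r,\theta)\overline{V_j(r,\theta)}\,dr,\qquad
A(\theta)=\frac1{8\pi}\int_0^\theta v(X_u,u)\,du.
\]
The operator $\cD_j$ is symmetric and $\psi$ has compact support in $r$. So \eqref{eq:Vpde} gives
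\[
8\pi i\,\frac d{d\theta}\big(e^{iA}I_j\big)=e^{iA}\int_0^\infty
\big(8\pi i\,\partial_\theta-\cD_j-v(X_\theta,\theta)\big)\psi\cdot\overline{V_j}\,dr\ll\frac H{X^2},
\]
by \eqref{eq:approx}, \eqref{eq:Vnorm} and the Cauchy--Schwarz inequality. Therefore
\[
e^{iA(\theta)}I_j(\theta)=\|V\|^2+O(\eta)\qquad(|\theta|\le\theta_0).
\]
Fix $\eta$ so small that the real part of this is at least $\frac12\|V\|^2$. Take
$b(\theta)=e^{iA(\theta)}w(\theta/\theta_0)$ on $|\theta|\le\pi/2$, for a fixed nonzero $w\ge0$ in
$C_c^\infty(-1,1)$. Then $\|b\|^2\asymp\theta_0$ and $\|b'\|\le H^{O(1)}\|b\|$.

Finally, $s-\frac32=\nu$ at $s=\frac12+iU$, and $V_j\ll H^{O(1)}r^{1/4}$ by \eqref{eq:Vnorm}. We may
thus replace $\phi^+(r,\theta)$ by $\chi(r/X)\phi(r,\theta)$ in \eqref{eq:Z}, again with an error
$O(H^{O(1)}e^{-X^2/4})$. It follows that
\[
\Re Z_j(\tfrac12+iU)=\frac1X\Re\int_{-\theta_0}^{\theta_0}b(\theta)I_j(\theta)\,d\theta+O(H^{-10})
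\gg\frac{\theta_0}X.
\]
Since $\theta_0^2/X^2=\eta\theta_0/H\asymp\|b\|^2/H$, the lemma follows.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}

Fix a small $\sigma>0$, and suppose first that $H$ is large and $U\le H^{1-\sigma}$. Insert the data
of Lemma \ref{lem:local} into Lemma \ref{lem:global}, and keep only the terms with
$|t_j^2-T^2|\le H$. All of these have $t_j\le2H$, so
\[
\frac{\|b\|^2}H\sum_{|t_j^2-T^2|\le H}|L(\sym u_j,\tfrac12+iU)|^2\ll H^\eps\|b\|^2,
\]
which is the required bound. In general $U\le H$, and the sum in the theorem increases with $H$. We
may therefore apply the case just treated with a large constant times $H^{1/(1-\sigma)}$ in place of
$H$. Taking $\sigma$ small in terms of $\eps$ finishes the proof. \qed

\begin{thebibliography}{H-B}

\bibitem[BF]{BF} O. Balkanova and D. Frolenkov,
\emph{Hybrid subconvexity for Maass form symmetric-square $L$-functions,} arXiv:2408.06735.

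\bibitem[BR]{BR} J. Bernstein and A. Reznikov,
\emph{Subconvexity bounds for triple $L$-functions and representation theory,}
Ann. of Math. (2) 172 (2010), 1679--1718.

\bibitem[BH]{BH} V. Blomer and G. Harcos,
\emph{The spectral decomposition of shifted convolution sums,}
Duke Math. J. 144 (2008), 321--339.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier,
\emph{The theory of Jacobi forms,} Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[F]{F} D. Frolenkov,
\emph{The second moment of Maass form symmetric square $L$-functions at the central point,}
arXiv:2408.05929.

\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik,
\emph{Table of integrals, series, and products,} 7th ed., Academic Press, 2007.

\bibitem[H-B]{HB} D. R. Heath-Brown,
\emph{A mean value estimate for real character sums,} Acta Arith. 72 (1995), 235--275.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski,
\emph{Analytic number theory,} Amer. Math. Soc. Colloq. Publ. 53, 2004.

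\bibitem[IM]{IM} H. Iwaniec and P. Michel,
\emph{The second moment of the symmetric square $L$-functions,}
Ann. Acad. Sci. Fenn. Math. 26 (2001), 465--482.

\bibitem[KY]{KY} R. Khan and M. P. Young,
\emph{Moments and hybrid subconvexity for symmetric-square $L$-functions,} arXiv:2009.08419.

\bibitem[La]{La} J. W. C. Lam,
\emph{The second moment of the central values of the symmetric square $L$-functions,}
Ramanujan J. 38 (2015), 129--145.

\bibitem[N]{N} P. D. Nelson,
\emph{Bounds for twisted symmetric square $L$-functions via half-integral weight periods,}
Forum Math. Sigma 8 (2020), e44.

\bibitem[NV]{NV} P. D. Nelson and A. Venkatesh,
\emph{The orbit method and analysis of automorphic forms,} Acta Math. 226 (2021), 1--209.

\bibitem[Sh]{Sh} G. Shimura,
\emph{On the holomorphy of certain Dirichlet series,}
Proc. London Math. Soc. (3) 31 (1975), 79--98.

\bibitem[Z]{Z} D. Zagier,
\emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields,}
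Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}
\end{document}
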